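\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\G{\mathcal G}
\def\H{\mathcal H}
\def\X{\mathcal X}
\def\U{\mathcal U}
\def\W{\mathcal W}
\def\O{\mathcal O}
\def\F{\mathcal F}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\CC{\mathbb C}
\def\C{C^\infty}
\def\Cc{C_c^\infty}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}
\def\Pic{{\rm Pic}}
\def\Aut{{\rm Aut}}
\def\toto{\rightrightarrows}
\def\action{\curvearrowright}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Convolution algebras and differentiable stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
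We show that the orbit stack of a Hausdorff \'etale Lie groupoid is determined by the Morita class of its convolution algebra, regarded as an abstract algebra, whenever the ineffective isotropy groups are torsion-free abelian. This covers all effective groupoids and all discrete dynamical systems. More precisely, every Morita equivalence between such algebras comes from an isomorphism of stacks and a line bundle. We also prove a version for foliations. As applications, we recover from the algebra a diffeomorphism of a simply connected manifold up to conjugation and inversion, the smooth linearizability of a circle map, and the metric of a hyperbolic surface.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The orbits of a diffeomorphism $f:M\to M$ seldom form a manifold, and there are two standard substitutes for the missing quotient. One is geometric, the {\em orbit stack} $M//f$. The other is the {\em convolution algebra} $A_f=\Cc(M)\rtimes_f\Z$ of finite sums $\sum\rho_nU^n$, where $U\rho U^{-1}=\rho\circ f^{-1}$, which noncommutative geometry considers up to Morita equivalence \cite{con}. Both constructions apply to any \'etale Lie groupoid, and isomorphic stacks have Morita equivalent algebras \cite{mr}. So there is a chain
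$$
\begin{matrix}\text{dynamics}\\ f:M\to M\end{matrix}\quad\to\quad
\begin{matrix}\text{stacks}\\ M//f\end{matrix}\quad\to\quad
\begin{matrix}\text{Morita classes}\\ A_f\end{matrix}
$$
Cabrera, del Hoyo and Pujals \cite{chp} determined what is lost in the first step. For irrational rotations they found the same classification that Rieffel \cite{r} had obtained for $C^*$-algebras. This paper determines what is lost in the second step.

When the action is free and proper, $A_f$ is Morita equivalent to $\Cc(M/f)$, and it is classical that this algebra recovers the manifold $M/f$. In general there are reasons to expect a large loss. The center of $A_f$ may be trivial, and an isomorphism need not respect the subalgebra $\Cc(M)$. After $C^*$-completion even the dimension is forgotten, as there are minimal diffeomorphisms of $S^3$ and $S^5$ with isomorphic $C^*$-algebras \cite{ph}. We will see that, before completing, nothing is lost.

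Call a Hausdorff \'etale groupoid {\em admissible} if, at each point, the isotropy arrows that act trivially on a neighborhood form a torsion-free abelian group. Effective groupoids are admissible, and so is the groupoid of any diffeomorphism. Our main result is the Reconstruction Theorem \ref{thm:main}:

\smallskip

{\em Two admissible \'etale groupoids have Morita equivalent convolution algebras if and only if their orbit stacks are isomorphic. Every Morita equivalence is given by an isomorphism of stacks and a line bundle, both essentially unique.}

\smallskip

The algebras here carry no topology, involution or distinguished subalgebra. We assume no properness, minimality or amenability, and the isotropy may be any countable group of germs. Some condition on the ineffective isotropy is needed, because of the Fourier transform for finite groups. The theorem computes the Picard group of the convolution algebra. It also extends to foliations with Hausdorff holonomy groupoid and to flows without fixed points (Theorem \ref{thm:fol}), where it gives a converse to the Morita invariance theorem of Aretz and Blohmann \cite{ab}. Together with \cite{chp} it yields:

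\smallskip

{\em Among diffeomorphisms $f$ of connected manifolds with $H^1=0$, the Morita class of $A_f$ is a complete invariant of smooth conjugation and inversion.}

\smallskip

The earlier reconstruction theorems known to us keep more structure. Kali\v snik and Mr\v cun recover the stack from the convolution algebra with its Hopf algebroid structure \cite{km}. Renault recovers an effective groupoid from its $C^*$-algebra and a Cartan subalgebra \cite{re}, and there are versions of this for smooth structures \cite{ds}, for rings \cite{st} and for torsion-free abelian isotropy \cite{crst}. Our hypothesis is modeled on that of \cite{crst}, and our last step, once the functions on the units have been matched, follows the arguments of \cite{re,st}. For $L^p$ and $\ell^1$ algebras the functions on the units can be read off from the norm \cite{cgt,gr}. With no extra structure, an effective orbifold can be recovered from its invariant functions \cite{wa}. In algebraic geometry the counterpart of our result is Gabriel's theorem for schemes \cite{ga}; see \cite{io} for recent work on stacks with finite stabilizers.

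The proof regards a Morita bimodule $P$ as a family of vector spaces $P_x$ over $M$. At a generic point $P_x$ splits canonically into lines, which we call {\em axes}, and these should be the points of a bibundle. The difficulty is to continue the axes smoothly across the points with effective isotropy, which may be dense, and where the groupoid need not be linearizable or analytic. We do this by studying $P$ at all the prime ideals of the ring of smooth germs. Thurston's stability theorem and Higman's theorem on group rings show that, at the primes that matter, the axes have unique limits along valuations. Joris' theorem, which says that a function with smooth square and cube is smooth, turns this into smoothness. That last step is inspired by the work of Traverso and Swan on seminormality and Picard groups \cite{sw}.

\smallskip

\noindent{\bf Organization.}
Section 2 fixes the language and states the classical results that we use. Section 3 studies the fibers of a Morita bimodule, and section 4 introduces their axes and computes limits of them. We prove in section 5 that the axes vary smoothly, and deduce the main theorem in section 6. Section 7 extends it to foliations, and section 8 contains applications to dynamics.

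\section{Background on groupoids and their algebras}

This section recalls \'etale groupoids, their convolution algebras and the two notions of Morita equivalence. See \cite{chp,dh,mr} for details. Manifolds, including manifolds of arrows, are Hausdorff and second countable. Functions are complex-valued, and algebras and bimodules are over $\CC$.

\medskip

A Lie groupoid $\G\toto M$ is {\bf \'etale} if its source and target $s,t$ are local diffeomorphisms. A {\bf bisection} is an open subset of $\G$ on which both are injective. By means of a bisection, an arrow $g$ defines a germ of diffeomorphism $\hat g:(M,s(g))\to(M,t(g))$. The {\bf ineffective isotropy} at $x$ consists of the arrows in the isotropy group $\G_x$ with trivial germ. We call $\G$ {\bf effective} if all these groups are trivial, and {\bf admissible} if they are torsion-free abelian. We write $\G^1_x$ for the kernel of the action of $\G_x$ on $T_xM$.

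A point is {\bf generic} if all its isotropy is ineffective. The set $M^\circ$ of generic points is dense by Baire's theorem. Indeed, countably many bisections cover $\G$, and the fixed set of each one has nowhere dense boundary.

A group is {\bf locally indicable} if each nontrivial finitely generated subgroup maps onto $\Z$. This class contains the torsion-free abelian groups and is closed under subgroups and extensions. We will use four classical theorems.
\begin{itemize}
\item (Thurston \cite{th}) The group of germs of diffeomorphisms of $(\R^n,0)$ tangent to the identity is locally indicable.
\item (Higman \cite{hi}) The group algebra of a locally indicable group over a field has no zero divisors, and its units are the nonzero multiples of group elements.
\item (\cite[Ch.~4]{pa}) A group algebra over a field of characteristic zero has no nonzero nilpotent ideals.
\item (Joris \cite{jo}) If the square and the cube of a function on a manifold are smooth, then the function is smooth. See \cite{dkp} for complex values; Boman's theorem \cite{bo} reduces several variables to one.
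\end{itemize}
By the first of them, {\em if $\G$ is admissible then every $\G^1_x$ is locally indicable}.

The {\bf convolution algebra} of $\G$ is $A=\Cc(\G)$, with product
$$(uu')(g)=\sum_{g=g_1g_2}u(g_1)u'(g_2).$$
It contains $\Cc(M)$, and any finite subset of $A$ is fixed on both sides by some $\chi\in\Cc(M)$. Our modules $E$ are always nondegenerate, $EA=E$, so that $\C(M)$ acts on them too.

Let $\H\toto N$ be another \'etale groupoid, with algebra $B$. A {\bf Morita equivalence} between $A$ and $B$ consists of an $A$-$B$-bimodule $P$, a $B$-$A$-bimodule $Q$, and bimodule isomorphisms $P\otimes_BQ\to A$ and $Q\otimes_AP\to B$, written as products, such that $(pq)p'=p(qp')$ and $(qp)q'=q(pq')$. Then $-\otimes_AP$ and $-\otimes_BQ$ are inverse equivalences between the categories of right modules, and we say that $P$ is {\bf invertible}. An isomorphism of algebras is a special case.

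An isomorphism of orbit stacks $M//\G\to N//\H$ is given by a {\bf biprincipal bibundle} $M\leftarrow Z\to N$. This is a manifold with commuting actions of $\G$ and $\H$, each of them principal over the base of the other. Equivalently, it is given by a fraction of Morita maps. For instance, a countable open cover $\U=\{U_i\}$ of $M$ gives a groupoid
$$\G_\U=\Big(\coprod_{i,j}\G_{ij}\toto\coprod_iU_i\Big),\qquad \G_{ij}=t^{-1}(U_i)\cap s^{-1}(U_j),$$
and the projection $\G_\U\to\G$ is a Morita map.

\begin{example}\label{ex:geometric}
If $Z$ is a biprincipal bibundle, then $\Cc(Z)$ is an invertible bimodule under convolution, and composition of bibundles corresponds to tensor product \cite{mr}. Let $L$ be a {\bf line bundle} on $M//\G$, that is, a $\G$-equivariant complex line bundle on $M$. Tensoring with $L$ is an autoequivalence of the category of $A$-modules. So the space $\Cc(Z,L)$ of compactly supported sections of the pullback of $L$ is invertible as well. We call these bimodules {\bf geometric}.
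\end{example}

\begin{example}
The trivial actions of $\Z_4$ and $\Z_2\times\Z_2$ on $M$ have different orbit stacks, and both have algebra $\Cc(M)^4$. So torsion in the ineffective isotropy cannot be allowed in the main theorem.
\end{example}

\section{The fibers of a Morita bimodule}

From here until the end of section 6 we fix admissible groupoids $\G\toto M$ and $\H\toto N$, and a Morita equivalence $(P,Q)$ between their algebras $A$ and $B$. The situation is symmetric, so whatever we prove for $P$ holds for $Q$. We start with a finiteness property, and use it to describe the fibers of $P$.

\medskip

We use the letter $\rho$ for functions on $M$ and $\sigma$ for functions on $N$. Put
$$\<p,q\>=(pq)|_M\in\Cc(M),\qquad p\in P,\ q\in Q.$$
This pairing is $\C(M)$-linear in $p$.

\begin{lemma}\label{lemma:finite}
For every finite set $\Sigma\subset P$ there are finitely many $p_j\in P$ and $q_j\in Q$ such that $p\sigma=\sum_j\<p\sigma,q_j\>p_j$ for all $p\in\Sigma$ and all $\sigma\in\C(N)$.
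\end{lemma}

\begin{proof}
Choose $\chi\in\Cc(N)$ with $p\chi=p$ for $p\in\Sigma$, and write $\chi=\sum_i q'_ip'_i$. Then $p\sigma=\sum_i(p\sigma q'_i)p'_i$. Given a compact $K\subset\G$, a partition of unity provides finitely many $u_k,u'_k\in A$, supported in a bisection and in its inverse respectively, with $\sum_ku'_k(g^{-1})u_k(g)=1$ for $g\in K$. Hence
\begin{equation}\label{eq:expand}
u=\sum_k(uu'_k)|_M\,u_k\qquad\text{for all $u\in A$ supported in $K$.}
\end{equation}
The families $u_kp'_i$ and $q'_iu'_k$ will therefore do, once we know that for fixed $p,q$ all the functions $p\sigma q$ are supported in one compact set.

Letting $\chi$ and $K$ run through exhaustions, the same formulas with $\sigma=1$ show that $P$ is countably generated over $\C(M)$. Let $\mathfrak m_x$ be the ideal of a point $x\in M$. Then $P/\mathfrak m_xP$ has countable dimension, so the ideal $I=\{\sigma:p\sigma\in\mathfrak m_xP\}$ has countable codimension in $\C(N)$. Let $\sigma_1,\dots,\sigma_m$ be the coordinates of a closed embedding $N\subset\R^m$. The functions $(\sigma_i-\lambda)^{-1}$, $\lambda\in\CC\setminus\R$, are linearly dependent modulo $I$, so $I$ contains $F_i(\sigma_i)$ for some nonzero polynomial $F_i$. The functions $F_i(\sigma_i)$ have finitely many common zeros. By Taylor's formula and a partition of unity, the ideal they generate contains every function vanishing to high enough order at these zeros. Thus $I$ is closed and of finite codimension in the Fr\'echet space $\C(N)$.

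If $t(g)=x$, the functional $\sigma\mapsto(p\sigma q)(g)$ vanishes on $I$, so it is continuous. Therefore, for an exhaustion $K_n$ of $\G$, the subspaces $\{\sigma:{\rm supp}(p\sigma q)\subset K_n\}$ are closed. They cover $\C(N)$, and by Baire's theorem one of them is the whole space.
\end{proof}

We will need fibers over more general points. Let $\O_x$ be the local ring of smooth germs at $x$, and let $T$ be a commutative unital algebra. A {\bf $T$-point} of $M$ centered at $x$ is a unital algebra map $a:\O_x\to T$, which we also regard as a map on $\C(M)$. The $\CC$-points are just the points of $M$. An arrow $g\in t^{-1}(x)$ moves $a$ to the point $ag$, centered at $s(g)$, given by $(ag)(\rho)=a(\rho\circ\hat g^{-1})$. The {\bf stabilizer} $\G_a$ of $a$ is a subgroup of $\G_x$.

The {\bf fibers} of $A$ and $P$ at $a$ are
$$A_a=T\otimes_{\C(M)}A,\qquad P_a=T\otimes_{\C(M)}P,$$
and we write $[p]_a=1\otimes p$. The fibers $B_b$ and $Q_b$ at a $T$-point $b$ of $N$ are defined in the same way. By a {\em module over $T$} we mean a right module for $T\otimes A$ or $T\otimes B$. The Morita equivalence acts on these, and it matches $A_a$ with $P_a$ and $Q_b$ with $B_b$.

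The pairing induces a map $P_a\times Q\to T$. By Lemma \ref{lemma:finite}, each $v\in P_a$ can be written as $\sum_j\<v,q_j\>[p_j]_a$, so it is determined by its pairings with $Q$. Likewise, an element of $P$ is determined by its classes in the fibers $P_x$, $x\in M$. We record two more facts.
\begin{enumerate}[(F1)]
\item If $T$ is a valuation ring, then $P_a$ is torsion-free, and each nonzero vector is a multiple of a {\bf primitive} one, meaning a vector $v$ with $\<v,q\>=1$ for some $q$. To see this, divide by a coefficient $\<v,q_j\>$ that divides all the others.
\item If $\sum_k p_kq_k$ is a function in $\Cc(M)$ equal to $1$ near the center of $a$, then the $[p_k]_a$ generate the module $P_a$, since $[p]_a=\sum_k[p_k]_a(q_kp)$.
\end{enumerate}

A vector $v$ in an $A$-module $E$ over $T$ has {\bf weight} $a$ if $v\rho=a(\rho)v$ for all $\rho$. These vectors form the {\bf weight space} $E^a$. For an arrow $g$, let $u_g\in A$ be supported in a bisection and equal to $1$ near $g$. If $t(g)=x$, then $vg=vu_g$ defines an isomorphism $E^a\to E^{ag}$, independent of the choice of $u_g$. The fiber $A_a$ is a free $T$-module with basis $e_g=[u_g]_a$, $g\in t^{-1}(x)$, and $e_g$ has weight $ag$. We write $e$ for the basis vector of the unit arrow. Evaluation at $e$ gives
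$$\Hom(A_a,E)=E^a.$$

For the rest of this section $T=\kappa$ is an algebraically closed field. A {\bf weight module} is a module spanned by weight vectors. Submodules and quotients of weight modules are weight modules. Those with weights in the orbit of $a$ are the quotients of sums of copies of $A_a$, and $E\mapsto E^a$ is an equivalence between them and the modules for the group algebra $\kappa[\G_a]=\End(A_a)$.

A module is {\bf locally finite} if each vector lies in a finite-dimensional $\kappa$-subspace stable under $\C(M)$. Such a module is the direct sum of its generalized weight spaces $E^{(a)}$. The characters $a$ that occur are indeed $\kappa$-points. They satisfy $a(\chi)=1$ for some $\chi\in\Cc(M)$. If each point of ${\rm supp}\,\chi$ admitted a function vanishing near it and not killed by $a$, a finite product of those would annihilate $\chi$, which is absurd.

Let $\mathfrak n_a$ be the kernel of $a$ on $\kappa\otimes\C(M)$, and let $u\in A$ be supported in a bisection. If its support contains an arrow $g$ whose target is the center of $a$, then
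\begin{equation}\label{eq:shift}
\mathfrak n_au=u\,\mathfrak n_{ag},
\end{equation}
and otherwise $E^{(a)}u=0$. So a locally finite module splits naturally as a direct sum over the orbits of $\kappa$-points. This formalism parallels that of Harish-Chandra subalgebras \cite{dfo}.

\begin{proposition}\label{prop:weights}
Let $a$ and $b$ be $\kappa$-points of $M$ and $N$.
\begin{enumerate}[(i)]
\item $P_a$ and $Q_b$ are weight modules.
\item $b$ is a weight of $P_a$ if and only if $a$ is a weight of $Q_b$. In that case the weights of $P_a$ form the orbit of $b$, those of $Q_b$ form the orbit of $a$, and $Q_b^a$ is a finitely generated projective $\kappa[\G_a]$-module with endomorphism algebra $\kappa[\H_b]$.
\end{enumerate}
\end{proposition}

\begin{proof}
The equivalence preserves local finiteness, because by Lemma \ref{lemma:finite} we have $(v\otimes p)\sigma=\sum_jv\<p\sigma,q_j\>\otimes p_j$.

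(i) The module $E=P_a$ is thus locally finite, and it is finitely generated by (F2). By the analogue of \eqref{eq:shift} for $B$, the subspaces $E_k=\sum_{b'}E^{(b')}\mathfrak n_{b'}^k$ are submodules, and they vanish for large $k$. An endomorphism of $E$ with image in $E_1$ maps $E_k$ into $E_{k+1}$. So these endomorphisms form a nilpotent ideal of $\End(E)\cong\kappa[\G_a]$, which must be zero. On the other hand, every submodule of $A_a$ is a sum of images of endomorphisms of $A_a$, and by the equivalence the same is true of $E$. Hence $E_1=0$, and $E$ is a weight module. The case of $Q_b$ is symmetric.

(ii) The projection onto the summand of the orbit of $a$ is a natural idempotent on locally finite $A$-modules. Transport it to a natural idempotent $\pi$ on locally finite $B$-modules. We claim that on $B_b$ it is either $0$ or $1$.

Take coordinates $y_1,\dots,y_n$ at the center $y$ of $b$. Consider the point $\tilde b$ with values in $T=\kappa[\epsilon_1,\dots,\epsilon_n]/(\epsilon_i\epsilon_j)_{i,j}$ given by
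$$\tilde b(\sigma)=b(\sigma)+\sum_ib(\partial_i\sigma)\epsilon_i.$$
The module $B_{\tilde b}$ is locally finite over $\kappa$. By naturality, $\pi$ commutes with $T$ and with the reduction $B_{\tilde b}\to B_b$. So $\pi(e)=\sum\lambda_he_h\in B_{\tilde b}$ has weight $\tilde b$. If $\lambda_h$ has nonzero reduction then it is a unit, and therefore $\tilde bh=\tilde b$. Then $h\in\H_b$, and $b$ kills the germs $\partial_i(y_j\circ\hat h^{-1})-\delta_{ij}$. These germs are not invertible, so they vanish at $y$, that is, $h\in\H^1_y$. Thus $\pi$ acts on $B_b$ by an idempotent of the domain $\kappa[\H_b\cap\H^1_y]$, which proves the claim.

Suppose that $b$ is a weight of $P_a$. Then there is a nonzero map $B_b\to P_a$, and $\pi=1$ on $P_a$, so $\pi=1$ on $B_b$. This says that the weights of $Q_b$ form the orbit of $a$. By symmetry, those of $P_a$ form the orbit of $b$. The Morita equivalence therefore restricts to an equivalence between $\kappa[\H_b]$-modules and $\kappa[\G_a]$-modules, which takes the free module of rank one to $Q_b^a$.
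\end{proof}

\section{Frames and their limits}

The fiber of a geometric bimodule is a direct sum of lines, one for each point in the fiber of the bibundle. In this section we find such lines in the generic fibers of $P$, and we show that they stay independent under two kinds of limit.

\medskip

Let $a$ be a $T$-point of $M$. A {\bf frame} of $P_a$ is a vector $v$, of some weight $b$, such that the map $B_b\to P_a$, $e\mapsto v$, is an isomorphism. The translates $vh$ are then frames too, and they form a basis of $P_a$. The lines $T\,vh$ are the {\bf axes} of the frame.

\begin{lemma}\label{lemma:frames}
Let $a$ be a point with values in an algebraically closed field $\kappa$.
\begin{enumerate}[(i)]
\item If $\G_a$ is torsion-free abelian then $P_a$ has a frame, and every weight vector that generates $P_a$ is a frame.
\item If $\G_a$ is locally indicable then any two frames of $P_a$ have the same axes.
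\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $b$ be a weight of $P_a$. The projective module $Q_b^a$ has some rank $m\geq1$ over the commutative domain $\kappa[\G_a]$. Its endomorphism algebra $\kappa[\H_b]$ maps onto $\kappa$ by the augmentation. This map kills a maximal ideal of $\kappa[\G_a]$ with quotient $\kappa$, so it factors through $M_m(\kappa)$, and $m=1$. Now $\kappa[\G_a]$ is a directed union of Laurent polynomial rings, which are factorial, so its invertible modules are free. Hence $Q_b\cong A_a$, and $B_b\cong P_a$.

A generating weight vector has its weight in the orbit of $b$, so up to isomorphism it defines a surjective endomorphism of $P_a$. This corresponds to a surjective endomorphism of the free $\kappa[\G_a]$-module of rank one, which is invertible.

(ii) After a translation, the two frames $v,v'$ have the same weight $b$. Then $v'=vj$ for a unit $j$ of $\kappa[\H_b]\cong\End(P_a)\cong\kappa[\G_a]$. By Higman's theorem, pairwise nonproportional units of this algebra are linearly independent. Since $\H_b$ spans it, $j$ is proportional to an element of $\H_b$.
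\end{proof}

The axes have no preferred order, so we record them by symmetric expressions. Fix $p,p'\in P$ and $q,q'\in Q$. For a frame $v$ of $P_a$, with projections $\pi_h$ onto its axes, we define the {\bf structure coefficient}
\begin{equation}\label{eq:c}
c(v)=\sum_h\<\pi_h[p]_a,q\>\,\<\pi_h[p']_a,q'\>\in T.
\end{equation}
The sum is finite. A homomorphism $T\to T'$ carries frames to frames and commutes with $c$. In the situation of Lemma \ref{lemma:frames}(ii), $c(v)$ depends only on $a$ and we write $c(a)$. In particular we have a function
$$c:M^\circ\to\CC,$$
which so far is not known to be continuous, or even locally bounded.

To take limits, let $(x_i)$ be a family of generic points converging to $x\in M$ along an ultrafilter $\omega$ on the index set. The ultrapower $K$ of $\CC$ consists of the classes $(\lambda_i)_\omega$ of families of numbers, modulo equality for $\omega$-almost all $i$. It is an algebraically closed field, and $a(\rho)=(\rho(x_i))_\omega$ is a $K$-point centered at $x$.

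\begin{lemma}\label{lemma:ultra}
The fiber $P_a$ has a frame, and $c(a)=(c(x_i))_\omega$. Moreover, there is a finite set $\Sigma\subset P$ such that, for almost all $i$, the components of $[p']_{x_i}$ along the axes lie in the span of $[\Sigma]_{x_i}$.
\end{lemma}

\begin{proof}
If $g\in\G_a$ then, testing on coordinates, $\hat g$ fixes almost all $x_i$. So a bisection through $g$ gives arrows $g_i\in\G_{x_i}$. The map $g\mapsto(g_i)_\omega$ is a homomorphism to the ultraproduct of the groups $\G_{x_i}$, and it is injective because $\G$ is Hausdorff. Hence $\G_a$ is torsion-free abelian, and $P_a$ has a frame $v=\sum_j\lambda_j[p_j]_a$.

There is a natural map from $P_a$ to the ultraproduct of the $P_{x_i}$. So, after choosing representatives for the scalars, any finite set of equations in $P_a$ holds in almost every $P_{x_i}$. We apply this to the equations saying that:
\begin{itemize}
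\item $v$ is an eigenvector of the coordinates of an embedding $N\subset\R^m$;
\item each of the generators in (F2) is a combination of vectors $vu$, $u\in B$;
\item $[p]_a=\sum\mu_hvu_h$ and $[p']_a=\sum\mu'_hvu_h$, where the finitely many $u_h$ are supported in disjoint bisections.
\end{itemize}
For almost all $i$, the corresponding vector $v_i$ is then a weight vector of the weight module $P_{x_i}$, and it is a generator. So it is a frame by Lemma \ref{lemma:frames}. Those $v_iu_h$ that are nonzero lie on different axes, so the last equations give the components of $[p]_{x_i}$ and $[p']_{x_i}$. Both claims follow, with $\Sigma=\{p_ju_h\}$.
\end{proof}

Next, let $V\supset\CC$ be a valuation ring of an algebraically closed field $K$. Its residue field $\kappa$ is algebraically closed, and we denote reduction to $\kappa$ by a bar. Let $a$ be a $V$-point centered at $x$, and suppose that $K\otimes_VP_a$ has a frame. By (F1) we can rescale it to a primitive vector $v\in P_a$, say $\<v,q_0\>=1$. Its weight $b$ is a $V$-point, since $b(\sigma)=\<v\sigma,q_0\>$. The equivalence turns the map $B_b\to P_a$ defined by $v$ into
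$$\alpha:Q_b\to A_a,\qquad [q]_b\mapsto vq.$$
This map becomes an isomorphism over $K$, so it is injective. Also $\bar\alpha\neq0$, because the coefficient of $e$ in $vq_0$ is $1$. Hence the $\bar a$-weight space of the image of $\bar\alpha$ is a nonzero right ideal
$$J\subset\kappa[\G_{\bar a}].$$
The following is a version of Gauss' lemma on primitive polynomials.

\begin{lemma}\label{lemma:gauss}
If $J$ contains a nonzero element supported in $\G^1_x$, then $v$ is a frame of $P_a$. In particular this holds whenever $\G_{\bar a}\subset\G^1_x$.
\end{lemma}

\begin{proof}
Choose a primitive $w\in Q_b$ with $\alpha(w)=\lambda e$, $\lambda\in V$. As $\alpha$ is injective, $w$ has weight $a$, and the map $\beta:A_a\to Q_b$, $e\mapsto w$, satisfies both $\alpha\beta=\lambda$ and $\beta\alpha=\lambda$. It is enough to show that $\lambda$ is a unit. If it is not, then $\bar\beta\bar\alpha=0$, so $\bar wJ=0$. But $\bar w$ is a nonzero element of $Q_{\bar b}^{\bar a}$. By Proposition \ref{prop:weights} this module is projective over $\kappa[\G_{\bar a}]$, hence also over $\kappa[\G_{\bar a}\cap\G^1_x]$. The latter ring has no zero divisors, so none of its nonzero elements kills $\bar w$. This is a contradiction.
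\end{proof}

When $\G_x$ acts nontrivially on $T_xM$, we can still reach $x$ along a generic direction.

\begin{proposition}\label{prop:limit}
Let $x\in M$ and let $D\subset M^\circ$ be dense. There are a sequence $x_n\to x$ in $D$, a nonprincipal ultrafilter $\omega$, and a frame $\bar v$ of $P_x$ such that $c(\bar v)=\lim_\omega c(x_n)$ for every structure coefficient $c$.
\end{proposition}

\begin{proof}
Since $\G_x$ is countable, there is a vector $\xi\in T_xM$ whose stabilizer is $\G^1_x$. Choose $x_n\in D$ with $n(x_n-x)\to\xi$ in a coordinate system, and any nonprincipal $\omega$. The classes of bounded sequences form a valuation ring $V$ of the ultrapower $K$, with residue map $\lim_\omega:V\to\CC$. The point $a(\rho)=(\rho(x_n))_\omega$ has values in $V$, and $\bar a=x$. By Lemma \ref{lemma:ultra} there is a frame over $K$, so we have $v,b,\alpha,J$ as above, and $\bar b$ is a point $y\in N$. It suffices to show that $v$ is a frame over $V$, for then its reduction $\bar v$ has the required property.

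Put $\tau=(1/n)_\omega$. We have $a(\rho)\equiv\rho(x)$ modulo $\tau$, so $P_a/\tau P_a=(V/\tau V)\otimes_\CC P_x$. As $P_x$ is a weight module, there is a finite set $F\subset N$ such that $v\sigma\in\tau P_a$ whenever $\sigma|_F=0$. For those $\sigma$ we get $b(\sigma)=\<v\sigma,q_0\>\in\tau V$. Every germ vanishing at $y$ is represented by such a $\sigma$. Therefore $b(\sigma)\equiv\sigma(y)$ modulo $\tau$ for all $\sigma$, and
$$Q_b/\tau Q_b=(V/\tau V)\otimes_\CC Q_y.$$

Now let $j=\sum j_gg\in J\subset\CC[\G_x]$. It is the reduction of some $\alpha(w)=\sum\lambda_ge_g$. As $Q_y$ is a weight module, there is a finite set $F'\subset M$ such that $w\rho\in\tau Q_b$ whenever $\rho|_{F'}=0$. We enlarge $F'$ to contain $x$ and the sources of the arrows with $\lambda_g\neq0$. For $\rho$ vanishing on $F'$,
$$\alpha(\tau^{-1}w\rho)=\sum_g\lambda_g\,\big(n\,\rho(\hat g^{-1}x_n)\big)_\omega\,e_g,$$
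and reducing we find that $\sum_gj_g\,d_x\rho(g^{-1}\xi)\,g\in J$. The covector $d_x\rho$ is arbitrary. Iterating, $J$ is stable under multiplying the coefficient of $g$ by any polynomial in $g^{-1}\xi$.

Take $j\in J$ with some $j_{g_0}\neq0$. By interpolation, $J$ contains a nonzero element supported in $\{g:g^{-1}\xi=g_0^{-1}\xi\}=\G^1_xg_0$. We multiply it on the right by $g_0^{-1}$ and apply Lemma \ref{lemma:gauss}.
\end{proof}

\section{Smoothness of the axes}

We come to the central step. If a structure coefficient failed to be smooth, the failure could be localized at a prime ideal of $\O_x$. Proposition \ref{prop:limit} will show that the stabilizers there are tangent to the identity, and Lemma \ref{lemma:gauss} will then put us in a position to apply Joris' theorem.

\medskip

Fix $x\in M$, and let $\F$ be the ring of germs at $x$ of {\em arbitrary} functions $M^\circ\to\CC$. It contains $\O_x$, since $M^\circ$ is dense. Its prime ideals correspond to the ultrafilters on $M^\circ$ converging to $x$, and the quotients by them are the corresponding ultrapowers of $\CC$.

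\begin{lemma}\label{lemma:joris}
Let $S\subset\O_x$ be a multiplicative set. If $d\in S^{-1}\F$ and $d^n\in S^{-1}\O_x$ for all large $n$, then $d\in S^{-1}\O_x$.
\end{lemma}

\begin{proof}
Considering the last power of $d$ outside $S^{-1}\O_x$, if there is one, we reduce to the case where $d^2,d^3\in S^{-1}\O_x$. Multiplying by an element of $S$, we may assume that $d\in\F$ and that $d^2=\rho_2$ and $d^3=\rho_3$ lie in $\O_x$. By density, $\rho_2^3=\rho_3^2$ near $x$. The function equal to $\rho_3/\rho_2$ where $\rho_2\neq0$, and to zero elsewhere, extends $d$ and has square $\rho_2$ and cube $\rho_3$. By Joris' theorem it is smooth.
\end{proof}

\begin{theorem}[Smoothness Theorem]\label{thm:smooth}
Every structure coefficient $c:M^\circ\to\CC$ extends to a smooth function on $M$.
\end{theorem}

\begin{proof}
We must show that the germ $c\in\F$ lies in $\O_x$. Suppose that it does not. Then the ideal $\mathfrak c=\{\rho\in\O_x:\rho c\in\O_x\}$ is proper, and we choose a prime $\mathfrak p$ minimal among those containing it. Put
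$$R=(\O_x)_{\mathfrak p},\qquad R'=R[c]\subset\F_{\mathfrak p}.$$
Since $\mathfrak c\subset\mathfrak p$, we have $R'\neq R$.

\smallskip

{\em Step 1: $\mathfrak p$ contains no real germ $\ell$ with $d_x\ell\neq0$.}
We first show that, for such a germ, $\ell\rho\in\mathfrak c$ implies $\rho\in\mathfrak c$. On a small neighborhood $U$ of $x$, the zero set $Y$ of $\ell$ is a regular hypersurface, and $\ell\rho c$ agrees on $U\cap M^\circ$ with a smooth function $\rho_1$. At a point $x'\in Y$, apply Proposition \ref{prop:limit} with $D=M^\circ\setminus Y$. As $\lim_\omega c(x_n)$ is finite, we get $\rho_1(x')=0$. Hence $\rho_1=\ell\rho_2$ with $\rho_2$ smooth, and $\rho c=\rho_2$ on $U\cap D$. If $x'\in Y$ is generic then $c(x')=\lim_\omega c(x_n)$, so the equality holds at $x'$ too. Thus $\rho\in\mathfrak c$.

If $\ell$ belonged to $\mathfrak p$, then by minimality $\ell^k\rho\in\mathfrak c$ for some $k$ and some $\rho\notin\mathfrak p$. This would give $\rho\in\mathfrak c\subset\mathfrak p$, a contradiction.

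\smallskip

{\em Step 2: frames over valuation rings.}
Let $a$ be a field-valued point that factors through $R$, so that $\ker a\subset\mathfrak p$. If $g\in\G_a$ and $\ell$ is a coordinate function, then $\ell\circ\hat g^{-1}-\ell\in\mathfrak p$. By Step 1 this germ has zero differential. We conclude that
\begin{equation}\label{eq:stab}
\G_a\subset\G^1_x.
\end{equation}
Let $K$ be the quotient of $\F_{\mathfrak p}$ by a prime ideal, and let $V$ be a valuation ring of $K$ containing the image of $R$. By Lemma \ref{lemma:ultra} the fiber of $P$ at $\O_x\to K$ has a frame, whose structure coefficient is the image of $c$. By \eqref{eq:stab}, applied to the residue field of $V$, Lemma \ref{lemma:gauss} gives:
\begin{itemize}
\item[$(*)$] the fiber of $P$ at $\O_x\to V$ has a frame $v$, and the image of $c$ in $K$ is $c(v)\in V$.
\end{itemize}

\smallskip

{\em Step 3: $R'$ is a finite $R$-module.}
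Otherwise $c$ is not integral over $R$. Then the values at $c$ of the monic polynomials over $R$ form a multiplicative set not containing $0$, and some prime of $\F_{\mathfrak p}$ avoids it. In the quotient field $K$, the image of $c$ is not integral over the image of $R$. So it lies outside some valuation ring of $K$ containing the image of $R$, against $(*)$.

\smallskip

{\em Step 4: a homomorphism $\theta:R'\to\Omega$ to a field is determined by $\theta|_R$.}
The kernel of $\theta$ contains a minimal prime of $R'$. Being minimal, this is the contraction of a prime of $\F_{\mathfrak p}$, with quotient $K$, say. Choose a valuation ring $V$ of $K$ that contains the image of $R'$ and whose maximal ideal contracts to $\ker\theta$. After replacing $\Omega$ by a larger algebraically closed field, $\theta$ factors through $V$. By $(*)$, the fiber of $P$ at $a=\theta|_{\O_x}$ has a frame with structure coefficient $\theta(c)$.

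If $\theta'$ agrees with $\theta$ on $R$ then, enlarging $\Omega$ again, the same fiber has a frame with structure coefficient $\theta'(c)$. By \eqref{eq:stab} and Lemma \ref{lemma:frames}(ii), the two frames have the same axes. So $\theta(c)=\theta'(c)$, and $\theta=\theta'$.

\smallskip

{\em Step 5: conclusion.}
The annihilator $\mathfrak f$ of $R'/R$ is a proper ideal of $R$, and it is also an ideal of $R'$. Let $\mathfrak q\subset R$ be a prime minimal over $\mathfrak f$. By Step 3, $R'_{\mathfrak q}\neq R_{\mathfrak q}$. By Steps 3 and 4, exactly one prime $\mathfrak M$ of $R'_{\mathfrak q}$ lies over $\mathfrak q$, and its residue field is a finite extension of that of $\mathfrak q$ with a single embedding into the algebraic closure. In characteristic zero such an extension is trivial, so
$$R'_{\mathfrak q}=R_{\mathfrak q}+\mathfrak M.$$
Moreover $\mathfrak M$ is the only prime of $R'_{\mathfrak q}$ containing $\mathfrak f_{\mathfrak q}$, so it is the radical of this ideal. Thus all high powers of any $d\in\mathfrak M$ lie in $\mathfrak f_{\mathfrak q}\subset R_{\mathfrak q}$. As $R_{\mathfrak q}$ is a localization of $\O_x$, Lemma \ref{lemma:joris} gives $\mathfrak M\subset R_{\mathfrak q}$. Hence $R'_{\mathfrak q}=R_{\mathfrak q}$, a contradiction.
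\end{proof}

\section{Morita equivalences are geometric}

We now separate the axes into smooth branches, use the branches to identify $M$ locally with $N$, and prove the main theorem.

\medskip

For each $x\in M$, fix a frame of $P_x$ as in Proposition \ref{prop:limit}, and call its axes {\em the} axes of $P_x$. By that proposition, the smooth extension of $c$ is given by formula \eqref{eq:c} at every point of $M$.

\begin{proposition}\label{prop:local}
Let $v\neq0$ lie on an axis of $P_x$. There are $p\in P$, a neighborhood $U$ of $x$ and a smooth map $\psi:U\to N$ such that $[p]_x=v$, and $[p]_z$ is a frame of weight $\psi(z)$ for every $z\in U$.
\end{proposition}

\begin{proof}
Choose $p',q'$ with $[p']_x=v$ and $\<v,q'\>=1$. For $z\in M$, define a diagonal operator on $P_z$ by
$$\Theta_z=\sum_\pi\<\pi[p']_z,q'\>\,\pi,$$
where $\pi$ runs over the projections onto the axes. Then $\Theta_x$ is the projection onto $\CC v$. By Theorem \ref{thm:smooth}, the functions $z\mapsto\<\Theta_z[p]_z,q\>$ are smooth for all $p,q$.

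The image of $\Theta_z$ lies in the span of the components of $[p']_z$. We claim that there are a neighborhood $U$ of $x$ and a finite $\Sigma\subset P$ such that, for all generic $z\in U$, these components lie in the span of $[\Sigma]_z$. If not, pick a counterexample $x_{U,\Sigma}$ for each pair $(U,\Sigma)$. An ultrafilter containing the tails of the directed set of pairs then contradicts Lemma \ref{lemma:ultra}.

Take $p_j,q_j$, $1\leq j\leq m$, as in Lemma \ref{lemma:finite} for this $\Sigma$, and define
$$\iota_z:\CC^m\to P_z,\quad\nu\mapsto\sum_j\nu_j[p_j]_z,\qquad\quad
\eta_z:P_z\to\CC^m,\quad w\mapsto(\<w,q_j\>)_j.$$
We have $\iota_z\eta_z\Theta_z=\Theta_z$ for generic $z\in U$. Pairing with $Q$ and using continuity, this holds for all $z\in U$. It follows that $\iota_z$ and $\eta_z$ are inverse bijections between the eigenspaces, for any nonzero eigenvalue, of the smooth matrix $C(z)=\eta_z\Theta_z\iota_z$ and of $\Theta_z$. It also follows that $C(x)$ is an idempotent of rank one.

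So, near $x$, the matrix $C(z)$ has a simple eigenvalue close to $1$, with a smooth eigenvector $\nu(z)$ such that $\nu(x)=\eta_xv$. Cut $\nu$ off and put $p=\sum\nu_jp_j$. For $z$ near $x$, the vector $[p]_z$ spans a one-dimensional eigenspace of a diagonal operator. So it lies on an axis, and it is a frame. Its weight $\psi(z)$ satisfies $\sigma(\psi(z))=\<p\sigma,q'\>(z)/\<p,q'\>(z)$ for all $\sigma$, and therefore $\psi$ is smooth.
\end{proof}

The notion of frame applies to any invertible bimodule, in particular to the geometric ones, such as $A=\Cc(\G)$ itself.

\begin{lemma}\label{lemma:monomial}
Let $\zeta$ belong to a geometric bimodule $\Cc(Z,L)$, and suppose that $[\zeta]_z$ is a frame for all $z$ in an open set $U\subset M$. Then, over $U$, the set where $\zeta\neq0$ is the image of a smooth section of $Z\to M$.
\end{lemma}

\begin{proof}
This set is open and meets the fiber over each point of $U$. A nonzero vector supported at a single point of a fiber is a frame, so by Lemma \ref{lemma:frames}(ii) the set meets each generic fiber only once. Since $Z$ is Hausdorff and $Z\to M$ is a local diffeomorphism, meeting a fiber twice is an open condition. Hence it never happens.
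\end{proof}

A {\bf chart} for $(P,Q)$ consists of $p\in P$, $q\in Q$ and a diffeomorphism $\psi:U\to W$ between open subsets of $M$ and $N$ such that, for all $\rho\in\Cc(U)$ and $\sigma=\rho\circ\psi^{-1}$,
\begin{equation}\label{eq:chart}
\rho p=p\sigma,\qquad q\rho=\sigma q,\qquad\rho pq=\rho,\qquad\sigma qp=\sigma.
\end{equation}

\begin{proposition}\label{prop:charts}
The domains of the charts cover $M$, and their images cover $N$.
\end{proposition}

\begin{proof}
By symmetry it is enough to find a chart around a given $x\in M$. Take $p,\psi$ from Proposition \ref{prop:local} and put $y=\psi(x)$. Then $Q_y\cong A_x$, so some axis of $Q_y$ has weight $x$. The same proposition for $Q$ gives $q\in Q$ and a smooth map $\varphi$, defined near $y$ and with $\varphi(y)=x$, such that $[q]_{y'}$ is a frame of weight $\varphi(y')$ for $y'$ near $y$.

For $z$ near $x$, the frame $[p]_z$ induces an isomorphism $Q_{\psi(z)}\to A_z$, which sends $[q]_{\psi(z)}$ to $[pq]_z$. So $[pq]_z$ is a frame of weight $\varphi\psi(z)$. By Lemma \ref{lemma:monomial} it is a nonzero multiple of $e_{g(z)}$, for a smooth local section $g$ of $t$. Hence $\varphi\psi=s\circ g$ is a local diffeomorphism at $x$. Likewise $\psi\varphi$ is one at $y$, and so $\psi$ restricts to a diffeomorphism on a neighborhood $U_0$ of $x$.

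Multiplying $q$ on the right by a function supported in the inverse bisection, and shrinking $U_0$, we can arrange that $[pq]_z=e$ on $U_0$. Then $\varphi=\psi^{-1}$. The isomorphism $B_{\psi(z)}\to P_z$ sends both $e$ and $[qp]_{\psi(z)}$ to $[p]_z=[pqp]_z$, so $[qp]_{\psi(z)}=e$. Finally, take $\chi\in\Cc(U_0)$ equal to $1$ on a neighborhood $U$ of $x$, and replace $p,q$ by $\chi p$ and $(\chi\circ\psi^{-1})q$. The equations \eqref{eq:chart} now hold in every fiber, so they hold.
\end{proof}

\begin{theorem}[Reconstruction Theorem]\label{thm:main}
Let $\G\toto M$ and $\H\toto N$ be admissible \'etale groupoids. Every invertible $\Cc(\G)$-$\Cc(\H)$-bimodule is isomorphic to $\Cc(Z,L)$, for a biprincipal bibundle $Z$ and a line bundle $L$ on $M//\G$, both unique up to isomorphism. In particular, $\Cc(\G)$ and $\Cc(\H)$ are Morita equivalent if and only if $M//\G\cong N//\H$.
\end{theorem}

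\begin{proof}
Choose countably many charts $(p_i,q_i,\psi_i:U_i\to W_i)$ such that $\U=\{U_i\}$ covers $M$ and $\W=\{W_i\}$ covers $N$. We have $\Cc(\G_{ij})=\Cc(U_i)\,A\,\Cc(U_j)$, and similarly for $\H$. By \eqref{eq:chart}, the maps
$$\Phi_{ij}:\Cc(\G_{ij})\to\Cc(\H_{ij}),\qquad u\mapsto q_iup_j,$$
are bijections with inverses $u'\mapsto p_iu'q_j$. Together they form an algebra isomorphism $\Phi:\Cc(\G_\U)\to\Cc(\H_\W)$. On functions on the units, $\Phi$ is induced by the diffeomorphism $\psi=\coprod\psi_i$.

Therefore $\Phi$ induces an isomorphism from the fiber at $z$ to the fiber at $\psi(z)$, and it takes frames to frames. Apply Lemma \ref{lemma:monomial} to $\Phi(u_g)$, for each arrow $g$ of $\G_\U$. It shows that $e_g$ is sent to $\gamma(g)e_{\phi(g)}$, for smooth maps $\phi:\G_\U\to\H_\W$ and $\gamma:\G_\U\to\CC^*$. The same applies to $\Phi^{-1}$, so $\phi$ is a diffeomorphism, and
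$$\Phi(u)(\phi(g))=\gamma(g)u(g).$$
Since $\Phi$ is multiplicative, $\phi$ is an isomorphism of Lie groupoids and $\gamma$ is a morphism.

The fraction $\G\leftarrow\G_\U\cong\H_\W\to\H$ is an isomorphism of stacks. Its bibundle $Z$ is glued from the sets $t^{-1}(W_i)\subset\H$, with $\G_\U$ acting through $\phi$. The cocycle $\gamma$ defines a line bundle $L$ on $M//\G$, trivialized over each $U_i$. Now the maps
$$\Cc(U_i)P\to\Cc(t^{-1}(W_i)),\qquad p\mapsto q_ip,$$
are isomorphisms of right $B$-modules, with inverses $u'\mapsto p_iu'$. They turn the left action of $u\in\Cc(\G_{ij})$ into left multiplication by $\Phi_{ij}(u)$. This is precisely the description of $\Cc(Z,L)$ in these trivializations. Taking $u$ supported on the units of $\G$ shows that the local isomorphisms agree on overlaps, and a partition of unity glues them into a bimodule isomorphism $P\cong\Cc(Z,L)$.

For uniqueness, an isomorphism $\Cc(Z,L)\to\Cc(Z',L')$ takes frames to frames. Applying Lemma \ref{lemma:monomial} as before, it is induced by a diffeomorphism $Z\to Z'$ and an isomorphism between the pullbacks of $L$ and $L'$. Both are equivariant because we started from a bimodule map, and so the second descends to $M=Z/\H$. The last assertion follows, using Example \ref{ex:geometric} for the converse.
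\end{proof}

The {\bf Picard group} $\Pic(A)$ consists of the isomorphism classes of invertible $A$-$A$-bimodules. For a stack $\X$, write $\Pic(\X)$ and $\Aut(\X)$ for the groups of isomorphism classes of line bundles and of automorphisms. Theorem \ref{thm:main} and Example \ref{ex:geometric} give the following.

\begin{corollary}\label{cor:pic}
If $\G\toto M$ is admissible and $\X=M//\G$, then
$$\Pic(\Cc(\G))\cong\Pic(\X)\rtimes\Aut(\X).$$
\end{corollary}

\section{Relation to foliations and flows}

For groupoids with orbits of positive dimension, Morita equivalence of convolution algebras is defined with completed tensor products. We show here that for \'etale groupoids the completed notion implies the algebraic one, and deduce a reconstruction theorem for leaf spaces.

\medskip

A {\bf foliation groupoid} is a Lie groupoid with discrete isotropy groups. Its restriction to a complete transversal is an \'etale groupoid with the same orbit stack \cite{cm}, and we call it admissible if this restriction is. Examples are the Hausdorff holonomy groupoids of foliations, which are effective, and the action groupoids of locally free actions of $\R^k$.

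The convolution algebra $\Cc(\G)$ of a Lie groupoid, defined with a smooth Haar system, is a complete bornological algebra. A subset is bounded if it is supported in a compact set and each derivative is uniformly bounded on it. A {\bf bornological Morita equivalence} between two such algebras $A,B$ is given by complete bornological bimodules $P,Q$ with $P\hat\otimes_BQ\cong A$ and $Q\hat\otimes_AP\cong B$. One also requires that the actions induce isomorphisms $A\hat\otimes_AP\cong P\cong P\hat\otimes_BB$, and likewise for $Q$. As for any equivalence in a bicategory, the two pairings can be chosen associative. Aretz and Blohmann prove that Lie groupoids with isomorphic orbit stacks have bornologically Morita equivalent algebras \cite[Thm.~6.1.1]{ab}.

\begin{lemma}\label{lemma:born}
A bornological Morita equivalence between the algebras of two \'etale groupoids is a Morita equivalence in the sense of section 2.
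\end{lemma}

\begin{proof}
A balanced completed tensor product is a bornological quotient of the unbalanced one. Each bounded subset of the latter comes from the projective tensor product of two Banach spaces spanned by bounded disks. This has two consequences. First, any bounded subset of $P$ or $Q$ is fixed on both sides by compactly supported functions on the units, so the bimodules are nondegenerate. Second, any $\chi\in\Cc(N)$ can be written as $\chi=\sum_i\lambda_iq'_ip'_i$, with $\lambda\in\ell^1$ and bounded sequences $q'_i,p'_i$. We will rewrite this series as a finite sum.

Choose $\chi'\in\Cc(N)$ with $p'_i\chi'=p'_i$ for all $i$, and expand $\chi'=\sum_k\mu_kq''_kp''_k$ in the same way. The elements $p'_iq''_k$ are bounded in $A$, so they are supported in one compact set. Using \eqref{eq:expand}, we get an operator
$$Sp=\sum_n\nu_n\<p,q_n\>p_n,\qquad\nu\in\ell^1,\quad p_n,q_n\text{ bounded},$$
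with $Sp'_i=p'_i$ for all $i$. Write $S=S_0+S_1$, where $S_0$ is the sum over $n\leq m$. The space of bounded sequences in $\C(M)$ is $\C(M,\ell^\infty)$, and the tail factors through it as $S_1=XY$, where
$$Yp=(\<p,q_n\>)_{n>m},\qquad X(\rho_n)=\sum_{n>m}\nu_n\rho_np_n.$$
The operator $YX$ has matrix $\nu_n\<p_n,q_k\>$. This is a smooth function on $M$ with values in the bounded operators on $\ell^\infty$, and for large $m$ its norm is at most $1/2$ everywhere. Then $1-YX$ is invertible, and hence $1-S_1$ is a $\C(M)$-linear bijection of $P$. With $\hat p_n=\nu_n(1-S_1)^{-1}p_n$, we obtain $p'_i=\sum_{n\leq m}\<p'_i,q_n\>\hat p_n$, and so
$$\chi=\sum_{n\leq m}\Big(\sum_i\lambda_iq'_i\<p'_i,q_n\>\Big)\hat p_n.$$

Thus the image of the algebraic pairing $Q\otimes_AP\to B$ is an ideal containing $\Cc(N)$, and the pairing is onto. It is also injective. If $\sum q_kp_k=0$, take a finite sum $\chi=\sum q'_ip'_i$ with $\chi q_k=q_k$ for all $k$; then $\sum q_k\otimes p_k=\sum q'_i\otimes p'_iq_kp_k=0$. The other pairing is symmetric.
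\end{proof}

\begin{theorem}\label{thm:fol}
Two admissible foliation groupoids have bornologically Morita equivalent convolution algebras if and only if their orbit stacks are isomorphic.
\end{theorem}

\begin{proof}
One implication is the theorem of Aretz and Blohmann. For the other, that theorem allows us to replace both groupoids by their restrictions to complete transversals. We then apply Lemma \ref{lemma:born} and Theorem \ref{thm:main}.
\end{proof}

In particular, for foliations with Hausdorff holonomy groupoid, Connes' smooth foliation algebra is a complete invariant of the leaf stack. The same holds for the algebra and the orbit stack of a flow without fixed points.

\section{Applications and examples}

Every classification of admissible orbit stacks is now a classification of algebras. We give several instances, including some that the $C^*$-completion cannot detect.

\subsection*{Discrete dynamics}

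Let a countable group $G$ act on a connected manifold $M$. The algebra of the action groupoid is the algebraic crossed product $\Cc(M)\rtimes G$. The groupoid is admissible when $G$ is torsion-free abelian. It is also admissible when no nontrivial element fixes a nonempty open set pointwise, as for any faithful real analytic action.

The {\bf lifted action} $\tilde G\action\tilde M$ is that of the group of pairs formed by an element of $G$ and a lift of it to the universal cover. By \cite[\S6]{chp}, two orbit stacks of this kind are isomorphic exactly when the lifted actions are conjugate by a diffeomorphism, up to an isomorphism of the groups. For diffeomorphisms of manifolds with $H^1=0$, it is shown there that this amounts to conjugation and inversion. Theorem \ref{thm:main} therefore gives:

\begin{corollary}\label{cor:actions}
Two admissible actions of countable groups on connected manifolds have Morita equivalent crossed products if and only if their lifted actions are smoothly conjugate, up to an isomorphism of the lifted groups.
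\end{corollary}

\begin{corollary}\label{cor:dynamics}
For arbitrary diffeomorphisms $f:M\to M$ and $f':N\to N$, the algebras $A_f$ and $A_{f'}$ are Morita equivalent if and only if $M//f\cong N//f'$. If $M,N$ are connected and $H^1(M)=H^1(N)=0$, this happens if and only if $f'$ is smoothly conjugate to $f$ or to $f^{-1}$.
\end{corollary}

For instance, the classification in \cite[\S9]{chp} now shows that two hyperbolic automorphisms of the $n$-torus have Morita equivalent algebras if and only if their matrices are conjugate in $GL_n(\Z)$, up to inversion.

\subsection*{Diffeomorphisms of the circle}

Write $r_\theta$ for the rotation of $\R/\Z$ by $\theta$.

\begin{proposition}
Let $\theta$ be irrational and let $f$ be a diffeomorphism of the circle. Then $A_f$ is Morita equivalent to $A_{r_\theta}$ if and only if $f$ is smoothly conjugate to a rotation $r_{\theta'}$ with $\theta'$ in the $GL_2(\Z)$-orbit of $\theta$.
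\end{proposition}

\begin{proof}
If the algebras are Morita equivalent, a diffeomorphism of $\R$ conjugates the lifted group of $f$ to the group of translations $\Z+\theta\Z$. A lift of $f$ and the unit deck translation generate the former, so they go to a basis $a\theta+b$, $c\theta+d$ of the latter. Dividing the conjugation by $c\theta+d$, it descends to the circle and takes $f$ to the rotation by $(a\theta+b)/(c\theta+d)$. The same rescaling proves the converse.
\end{proof}

Arnold constructed analytic diffeomorphisms that are conjugate to an irrational rotation topologically but not smoothly \cite{ar}. They have the $C^*$-algebra of the rotation, and yet their convolution algebras are not Morita equivalent to that of any irrational rotation.

\subsection*{Hyperbolic surfaces}

Let $\Gamma,\Gamma'\subset PSL_2(\R)$ be the fundamental groups of two closed oriented hyperbolic surfaces, acting on the circle at infinity. If the genera agree, the actions are topologically conjugate and have the same $C^*$-algebra.

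\begin{proposition}
The algebras $\C(S^1)\rtimes\Gamma$ and $\C(S^1)\rtimes\Gamma'$ are Morita equivalent if and only if the surfaces are isometric.
\end{proposition}

\begin{proof}
An isometry conjugates the actions. Conversely, a Morita equivalence gives a conjugation between the lifted actions. The center of each lifted group is the group of deck translations, so the conjugation descends to a diffeomorphism $h$ of the circle with $h\Gamma h^{-1}=\Gamma'$. Now a classical argument applies. The Schwarzian derivative of $h$ is a $\Gamma$-invariant quadratic differential, so it vanishes at the fixed points of hyperbolic elements. These are dense, so $h$ is projective, and it induces an isometry between the surfaces.
\end{proof}

Two cases lie outside our results. One is that of non-Hausdorff holonomy groupoids, such as that of the Reeb foliation, where the proofs of Lemmas \ref{lemma:ultra} and \ref{lemma:monomial} break down. The other is that of generically free groupoids with isotropy of positive dimension, such as flows with isolated fixed points. We do not know whether the algebra determines the stack in these cases.

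\end{document}
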